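# Dividing out the zeros: a short proof of the Gaillac–Gautier estimates for the sech kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaillac and Gautier proved nonasymptotic bounds for the singular values and singular functions of the truncated Fourier transform on $L^2(\cosh(b\,\cdot))$. We derive their lower, upper and sup-norm bounds from one elementary identity for the kernel $\operatorname{sech}(x-y)$. The proof is self-contained and uses no differential operator, prolate functions or Turán-type inequality. It strengthens the lower and sup-norm bounds, and corrects a factor 2 in the upper bound.

## 1. Known results and the theorem

For $c>0$, let
$$
\mathcal Q_c f(s)=\int_{-1}^1 \pi c\,\operatorname{sech}\Big(\frac{\pi c}{2}(s-t)\Big)f(t)\,dt
\qquad\text{on } L^2(-1,1).
$$
Write $\rho_0^c\ge\rho_1^c\ge\dots>0$ for its eigenvalues and $g_m^c$ for real orthonormal eigenfunctions. The truncated Fourier transform
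$$
\mathcal F_{b,c}:L^2(\cosh(b\,\cdot))\to L^2(-1,1),\qquad f\mapsto \hat f(c\,\cdot),
$$
satisfies $c\,\mathcal F_{b,c}\mathcal F_{b,c}^*=\mathcal Q_{c/b}$. Its singular values are therefore $(\rho_m^{c/b}/c)^{1/2}$, with singular functions $g_m^{c/b}$.

### Previous results

Widom [10] found the asymptotics of $\log\rho_m^c$ as $m\to\infty$ for fixed $c$. The main results of Gaillac and Gautier [5] are the following estimates, stated for all $m\ge0$. Statements and numbering refer to the arXiv text.

*Lower bounds (Theorem 4).*
$$
\rho_m^c\ge \frac{2\sin^2(2c)}{e^2c}\Big(\frac{2c}{7e^2\pi}\Big)^{2m}\quad(c\le\pi/4),
\qquad
\rho_m^c\ge\pi e^{-\pi(m+1)/(2c)}\quad(c>0). \tag{L}
$$

*Sup-norm bound (Theorem 13).* With $\mu=m+\frac12$ and an explicit function $R=R(c)\ge2/\pi^2$,
$$
\|g_m^c\|_\infty\le AE, \tag{S}
$$
where
$$
A=\frac{\pi}{e^{2c}}\Big(1+\frac{4c^2}3\Big)^{1/2}\Big(\frac{\sinh 4c}{4c}\Big)^{1/4}(\cosh 2c)^{1/2},
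\qquad
E=\frac{2R}{\mu}+\Big(1+\sqrt{\tfrac23}\,\frac R\mu\Big)\sqrt\mu .
$$
They deduce $\|g_m^c\|_\infty\le C_0\max(c,1)^4\sqrt{m+1/2}$.

*Upper bound (Theorem 7).*
$$
\rho_m^c\le\frac{2\sqrt\pi\,c^{2m+1}}{\sqrt{m+3/4}\,(1-c^2)}\qquad(c<1). \tag{U}
$$

The proofs in [5], the only ones I know, use different tools for each estimate:

- The two parts of (L) use Nazarov's Turán lemma [8] and a bound for prolate eigenvalues [2].
- (S) uses a commuting singular Sturm–Liouville operator, a Liouville transformation, the Kato–Rellich theorem and Legendre-function estimates from [3].
- (U) uses Bessel-function and Gamma-function inequalities.

### What is new

Put
$$
\gamma(c)=2\int_0^1\log\coth\frac{\pi cs}{2}\,ds,
\qquad
d_m=\frac{2\pi^{2m+1}}{(2m+1)\binom{2m}{m}^2}.
$$

**Theorem.** *For all $c>0$ and $m\ge0$,*
$$
\rho_m^c\ \ge\ \frac{\pi c}{\lceil c\rceil}\,e^{-m\gamma(c)}, \tag{1}
$$
$$
\|g_m^c\|_\infty^2\ \le\ m+\tfrac12+\pi c, \tag{2}
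$$
$$
d_m\,(c\operatorname{sech}\pi c)^{2m+1}\ \le\ \rho_m^c\ \le\ d_m\,c^{2m+1}. \tag{3}
$$

Sections 2 and 3 contain the whole proof. Section 4 compares constants and shows the following.

- (1) implies both parts of (L).
- (2) implies (S) for every $m$ and $c$.
- (3) implies (U) as printed for $m\ge4$, and for all $m$ with $4\sqrt\pi$ in place of $2\sqrt\pi$. A correction is necessary, since (3) also shows that (U) is false for $m\le3$ and small $c$.

**Credit for the ideas.** Identity (4) below is classical. It is the elimination step in Cauchy's determinant, and the upper bound in (3) is a standard low-rank approximation argument; compare [1, 7]. The link between such eigenvalue problems and Blaschke products is due to Fisher and Micchelli [4]; see also [6]. The zero count in part (c) of the Lemma is known from that theory, and I give a direct proof. The use of orthogonality in the proof of (2) is modelled on [9, Theorem 7.2]. The contribution here is the derivation of all three explicit estimates from the factorization.

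## 2. Dividing out the zeros

Put $a=\pi c/2$, $I=[-a,a]$ and
$$
k(x,y)=\operatorname{sech}(x-y),\qquad Tf(x)=\int_I k(x,y)f(y)\,dy .
$$
Functions are real-valued, and unmarked integrals are over $I$.

Since $\operatorname{sech}$ has a strictly positive Fourier transform, the compact operator $T$ on $L^2(I)$ is positive definite. So is the matrix $(k(z_i,z_j))$ for distinct points $z_i$. Let $\lambda_m,u_m$ be the eigenvalues and orthonormal eigenfunctions of $T$. Rescaling gives
$$
\rho_m^c=2\lambda_m,\qquad g_m^c(s)=\sqrt a\,u_m(as).
$$

Let $\tau_z(x)=\tanh(x-z)$. The formula $\cosh s\cosh t-\cosh(s-t)=\sinh s\sinh t$, with $s=x-z$ and $t=y-z$, gives
$$
k(x,y)-k(x,z)k(z,y)=\tau_z(x)\,k(x,y)\,\tau_z(y). \tag{4}
$$
Integrating against $f(y)$ yields a division rule:
$$
\text{if } (Tf)(z)=0,\quad\text{then}\quad T(\tau_zf)=(Tf)/\tau_z. \tag{5}
$$

Fix $m$, and write $u=u_m$ and $\lambda=\lambda_m$. The function $u=Tu/\lambda$ is real-analytic on $\mathbb R$, so it has finitely many zeros $z_1,\dots,z_n$ in $I$, listed with multiplicity. Set
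$$
\tau_j=\tau_{z_j},\qquad B=\tau_1\cdots\tau_n,\qquad h=u/B,
$$
$$
r_j(x)=\frac{\tau_j'}{\tau_j}=\frac1{\tau_j}-\tau_j=\frac{1}{\sinh(x-z_j)\cosh(x-z_j)} .
$$
The function $h$ has no zero in $I$. Changing the sign of $u$ if necessary, assume $h>0$ there.

**Lemma.**

(a) *$\lambda h=T(B^2h)$, and $|h'|\le h$ on $I$.*

(b) *$\int u^2r_j=0$ for every $j$.*

(c) *$n\le m$.*

*Proof.* Start from $Tu=\lambda u$ and apply (5) to one zero at a time. For every subproduct $D$ of $B$, this gives
$$
T(Du)=\lambda u/D. \tag{6}
$$

(a) Taking $D=B$ gives the equation. Differentiate it and use $|\partial_xk|\le k$ and $B^2h\ge0$ to get $|h'|\le h$.

(b) Pair (6) with $u$. By the symmetry of $T$,
$$
\int u^2\,(1/D-D)=0.
$$
The choice $D=\tau_j$ gives (b). The zeros are also distinct, because a repeated zero would allow $D=\tau_j^2$, for which $1/D-D>0$.

(c) The subtraction formula for $\tanh$ gives
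$$
r_i(x)\big(\tau_j(x)-\tau_j(z_i)\big)=k(x,z_i)\,k(z_i,z_j)\,k(z_j,x).
$$
By (6), $(T-\lambda)(\tau_iu)=\lambda r_iu$. Using (b) to subtract the constant $\tau_j(z_i)$, we obtain
$$
\big\langle (T-\lambda)(\tau_iu),\tau_ju\big\rangle
=\lambda\int u^2r_i\tau_j
=\lambda\int u(x)^2\,k(x,z_i)\,k(z_i,z_j)\,k(z_j,x)\,dx .
$$
For each $x$, the matrix $\big(k(x,z_i)k(z_i,z_j)k(z_j,x)\big)_{i,j}$ is positive definite. Hence the functions $\tau_ju$ span an $n$-dimensional space on which $T-\lambda$ is positive definite. By the min–max principle, $T$ has at least $n$ eigenvalues strictly greater than $\lambda_m$. Thus $n\le m$. ∎

## 3. Proof of the Theorem

### The lower bound (1): Jensen's inequality

Cut $I$ into $\lceil c\rceil$ intervals of equal length $\ell=\pi c/\lceil c\rceil\le\pi$, and let $J$ be one of them. Write $\operatorname{av}$ for the mean value.

By (a), $\lambda h(x)\ge\int_Jk(x,y)B(y)^2h(y)\,dy$. Jensen's inequality gives
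$$
\log\frac\lambda\ell+\log h(x)\ \ge\ \operatorname*{av}_{y\in J}\big[\log k(x,y)+\log B(y)^2+\log h(y)\big].
$$
Average over $x\in J$. The terms containing $h$ cancel, leaving
$$
\log\frac\lambda\ell\ \ge\ \operatorname*{av}_{J}\log B^2-\operatorname*{av}_{J\times J}\log\cosh(x-y).
$$
The function $v\mapsto\log\cosh\sqrt v$ is concave, because $(\tanh s)/s$ decreases for $s>0$. The mean of $(x-y)^2$ on $J\times J$ is $\ell^2/6$. So the last average is at most $\log\cosh(\pi/\sqrt6)=\log(1.94\ldots)<\log2$. Averaging over the intervals $J$ now gives
$$
\log\frac{2\lambda}\ell\ \ge\ \sum_{j=1}^n\operatorname*{av}_{x\in I}\log\tanh^2(x-z_j).
$$
Since $\log\tanh^2x$ increases with $|x|$, each summand is smallest when $z_j=0$, where it equals $-\gamma(c)$. By (c), $\rho_m^c=2\lambda\ge\ell e^{-m\gamma(c)}$. ∎

### The sup-norm bound (2): integration by parts

Fix $t\in I$ and let $\phi(x)=x-a\operatorname{sgn}(x-t)$. Integrate $\phi\,(u^2)'$ by parts on $[-a,t]$ and on $[t,a]$. Since $\int u^2=1$ and $u=Bh$,
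$$
a\,u(t)^2=\frac12+\int\phi\,uu'
=\frac12+\int\phi\,u^2\,\frac{h'}h+\sum_{j=1}^n\int\phi\,u^2r_j .
$$
By (a) and $|\phi|\le2a$, the integral containing $h$ is at most $2a=\pi c$.

The function $\phi(x)-x$ is nonincreasing, and $r_j(x)$ has the sign of $x-z_j$. Therefore
$$
\big(\phi(x)-\phi(z_j)\big)r_j(x)\le(x-z_j)\,r_j(x)=\frac{2(x-z_j)}{\sinh 2(x-z_j)}\le1 .
$$
By (b), $\int\phi\,u^2r_j=\int(\phi-\phi(z_j))\,u^2r_j\le1$. By (c), there are at most $m$ such terms. Hence $a\,u(t)^2\le\frac12+\pi c+m$. ∎

### The two-sided bound (3): comparison with polynomials

The minimum of $\int_I p^2$ over monic polynomials of degree $m$ is
$$
L_m=\frac{(2a)^{2m+1}}{(2m+1)\binom{2m}m^2}=\tfrac12\,d_mc^{2m+1}.
$$
It is attained by the rescaled Legendre polynomial, whose zeros $w_1,\dots,w_m$ are real [9].

Let $P=\tau_{w_1}\cdots\tau_{w_m}$. Applying (4) $m$ times shows that the kernels $k(x,y)$ and $P(x)k(x,y)P(y)$ differ by a kernel of rank at most $m$. The min–max principle, together with $0<k\le1$ and $|\tanh s|\le|s|$, gives
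$$
\lambda\le\|PTP\|\le\int P^2\le L_m .
$$

For the reverse bound, evaluate (a) at a minimum point of $h$ on $I$. With (c), this gives
$$
\lambda\ge\operatorname{sech}(2a)\int B^2\ge\operatorname{sech}(2a)\int\big(B\tanh^{m-n}\big)^2\ge\operatorname{sech}(2a)^{2m+1}L_m .
$$
The last step uses $|\tanh s|\ge|s|\operatorname{sech}(2a)$ for $|s|\le2a$. ∎

## 4. Recovering the statements of Gaillac and Gautier

**(1) implies (L).** Integrating $\log\coth x=2\sum_{j\text{ odd}}e^{-2jx}/j$ gives $\int_0^\infty\log\coth x\,dx=\pi^2/8$. Hence $\gamma(c)\le\pi/(2c)$. Also
$$
c/\lceil c\rceil\ge(1+1/c)^{-1}\ge e^{-\pi/(2c)}.
$$
This proves the second inequality in (L).

For $c\le1$ and $0\le s\le1$, concavity gives $\tanh(\pi cs/2)\ge cs\tanh(\pi/2)$. Thus $e^{-\gamma(c)}\ge(c\tanh(\pi/2)/e)^2\ge(c/3)^2$, and
$$
\rho_m^c\ge\pi c\,(c/3)^{2m}\qquad(0<c\le1).
$$
This implies the first inequality in (L), since $2\sin^2(2c)/(e^2c)\le8c/e^2<\pi c$ and $3<7e^2\pi/2$.

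**(2) implies (S).** We have $E^2\ge\mu$, and for $m=0$ we have $E\ge8/\pi^2+1/\sqrt2>3/2$. Hence $E^2\ge\max(\mu,3/2)$ for all $m$, so
$$
\mu+\pi c\le(1+2.1c)E^2.
$$
Using $1-e^{-x}\ge x/(1+x)$, $\pi^2>3\cdot2^{3/2}$ and $\sqrt{1+4c}\le c+5/4$, we get
$$
A^2=\pi^2\Big(1+\frac{4c^2}3\Big)\Big(\frac{1-e^{-4c}}{4c}\Big)^{1/2}\Big(\frac{1+e^{-4c}}2\Big)^{3/2}
\ge\frac{3+4c^2}{c+5/4}\ge1+2.1c .
$$
The last step holds because $1.9c^2-3.625c+1.75$ has negative discriminant. Thus $\mu+\pi c\le A^2E^2$.

**(3) and (U).** Let $\eta_m=d_m\sqrt{m+3/4}$. To two decimals,
$$
(\eta_0,\dots,\eta_4)=(5.44,\ 6.84,\ 5.64,\ 4.18,\ 2.95),
\qquad 2\sqrt\pi\approx3.54,\qquad4\sqrt\pi\approx7.09.
$$
For $m\ge2$,
$$
\frac{\eta_m}{\eta_{m-1}}=\frac{\pi^2m^2}{4(4m^2-1)}\sqrt{\frac{4m+3}{4m-1}}\le\frac{\pi^2}{15}\sqrt{\frac{11}7}<1 .
$$
So $\eta_m<2\sqrt\pi$ for $m\ge4$, and $\eta_m<4\sqrt\pi$ for all $m$. This gives the two versions of (U) announced in Section 1, even without the factor $(1-c^2)^{-1}$.

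By (3), $\rho_m^c/c^{2m+1}\to d_m$ as $c\to0$, so (U) as printed fails for $m\le3$. The slip in [5] is the bound $\int_{\mathbb R}x^{2j}\operatorname{sech}x\,dx<2(2j)!$, whose right side should be $4(2j)!$.

**The application to analytic continuation.** Theorem 6 of [5] follows from (1) by the usual spectral cut-off estimate. The operator $\mathcal F_{b,c}$ is injective, because the Fourier transforms involved are analytic. Let $(\sigma_m,\varphi_m,g_m^{c/b})$ be its singular system.

Suppose that $y=\mathcal F_{b,c}F+\delta\xi$ with $\|\xi\|\le1$, and that $\sum\omega_m^2|\langle F,\varphi_m\rangle|^2\le M^2$ with $\omega_m$ nondecreasing. Set $F^N=\sum_{m\le N}\sigma_m^{-1}\langle y,g_m^{c/b}\rangle\varphi_m$. For any $\beta\ge\gamma(c/b)/2$, Bessel's inequality and (1) give
$$
\|F^N-F\|_{L^2(\mathbb R)}\le\|F^N-F\|_{L^2(\cosh(b\,\cdot))}\le\frac\delta{\sigma_N}+\frac M{\omega_N}
=O\big(\delta e^{\beta N}+\omega_N^{-1}\big).
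$$
The exponent $\beta$ used in [5] qualifies, by the two bounds on $\gamma$ above. By Plancherel, the same rate holds for the continued function $\hat F$.

- For $\omega_m=m^\sigma$ and $N=\lfloor\log(1/\delta)/(2\beta)\rfloor$, the error is $O((\log(1/\delta))^{-\sigma})$.
- For $\omega_m=e^{\kappa m}$ and $N=\lfloor\log(1/\delta)/(\kappa+\beta)\rfloor$, the error is $O(\delta^{\kappa/(\kappa+\beta)})$.

These are the two rates of that theorem.

## References

1. B. Beckermann and A. Townsend, *On the singular values of matrices with displacement structure*, arXiv:1609.09494.
2. A. Bonami, P. Jaming and A. Karoui, *Non-asymptotic behaviour of the spectrum of the sinc kernel operator and related applications*, arXiv:1804.01257.
3. A. Bonami and A. Karoui, *Uniform approximation and explicit estimates for the prolate spheroidal wave functions*, Constr. Approx. 43 (2016).
4. S. D. Fisher and C. A. Micchelli, *The n-width of sets of analytic functions*, Duke Math. J. 47 (1980), 789–801; *Optimal sampling of holomorphic functions*, Amer. J. Math. 106 (1984), 593–609.
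5. C. Gaillac and E. Gautier, *Estimates for the SVD of the truncated Fourier transform on $L^2(\cosh(b|\cdot|))$ and stable analytic continuation*, arXiv:1905.11338; J. Fourier Anal. Appl. 27 (2021), no. 72.
6. B. Gustafsson, M. Putinar and H. S. Shapiro, *Restriction operators, balayage and doubly orthogonal systems of analytic functions*, J. Funct. Anal. 199 (2003), 332–378.
7. J. E. Moussa, *Minimax separation of the Cauchy kernel*, arXiv:1909.06911.
8. F. Nazarov, *Complete version of Turán's lemma for trigonometric polynomials on the unit circumference*, Oper. Theory Adv. Appl. 113 (2000), 239–246.
9. G. Szegő, *Orthogonal Polynomials*, 4th ed., AMS Colloquium Publications 23, 1975.
10. H. Widom, *Asymptotic behavior of the eigenvalues of certain integral equations. II*, Arch. Rational Mech. Anal. 17 (1964), 215–229.
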